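# Control over Networks with Bounded Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

Decentralized controllers compensate for partial observation by telling each other what they see. Tripakis showed in 2004 that the existence of such controllers is undecidable if messages can be delayed without bound, and he conjectured that it is decidable if the delay is bounded. In this paper, we refute this conjecture. The problem is undecidable even for two controllers that together observe every event and exchange all observations with a delay of at most one event.

More generally, we classify all network architectures, for every delay bound $k\ge1$. The problem is decidable if and only if the architecture contains neither an *information fork* nor a new obstacle that we call an *order fork*. In that case, finite-state controllers suffice. The decision procedure adapts a rescheduling and commitment technique from Petri games. If all controllers hear of the same events and can recover their order, the problem is in EXPTIME, and this bound is tight.

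## 1 Introduction

Supervisory control aims to derive correct controllers automatically from a model of the plant and a specification [15]. For a single controller, this amounts to solving a two-player game. Large plants, however, are run by several controllers, each of which observes only some of the events [17]. If these controllers share their observations instantly, they can act as one. If they do not communicate at all, it is undecidable whether they can meet a specification [18, 20].

Real networks lie between these extremes. In the model of Tripakis [20], the controllers forward their observations over a lossless FIFO network, and the plant keeps running while the messages travel. Tripakis proved the control problem undecidable for unbounded delays. For delays of at most $k$ plant events, he proved a related observation problem decidable and conjectured the same for the control problem. The conjecture is plausible: only boundedly many messages are ever in transit, so each controller seems to lack only a bounded amount of information.

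In this paper, we show that the conjecture is false, and we determine the networks for which it holds.

Our starting point is the solution of Finkbeiner and Gölz [5] for Petri games with one system player. They show that seeing the scheduler's choices gives this player no advantage. To do so, they rearrange plays so that they follow her knowledge, the *last known cut*, and they let her *commit* in advance to her decisions for the steps that she cannot see. We apply this idea to message delays. If a controller can recover the order of events, it has a *last known prefix* of the plant's behavior. Rescheduling the deliveries then shows that arrival times are of no use to it, and commitments bridge the gap between that prefix and the present. If it cannot recover the order, it has to rely on arrival times, and we use them to encode a grid.

As an illustration, consider two conveyor lanes that merge. Controller 1 observes ordinary parcels $a$ on the first lane, and controller 2 observes express parcels $b$ on the second. Further down the line, they must jointly divert the express parcel. Each reports to the other with a delay of at most one event. Writing $\hat a$ and $\hat b$ for the arrival of a report, their possible views are as follows.

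| order of parcels | views of controller 1 | views of controller 2 |
|---|---|---|
| $baa$ | $\hat baa,\ a\hat ba$ | $b\hat a\hat a$ |
| $aba$ | $a\hat ba,\ aa\hat b$ | $b\hat a\hat a,\ \hat ab\hat a$ |
| $aab$ | $aa\hat b$ | $\hat ab\hat a,\ \hat a\hat ab$ |

Even after all reports have arrived, a controller may confuse the position of $b$ with a neighboring one. With more ordinary parcels, these confusions form arbitrarily long paths. With two express parcels, they form a grid.

Now add a camera that watches both lanes and reports to both controllers, again with delay. A controller can keep its gates closed until the camera has confirmed every parcel that it has heard of. Our results show that synthesis is undecidable for the first network and decidable for the second.

**Related work.** Hiraishi [9] obtained semi-decidability results for a related model of control with delayed messages. Qiu and Kumar [14] studied diagnosis under bounded delay. To our knowledge, the control problem of [20] has remained open.

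In synchronous distributed synthesis, incomparable information causes undecidability [13], hierarchical information can be handled with tree automata [10], and information forks characterize the undecidable architectures [6]. We use all three ideas. Positive results for delayed information are known for games played in rounds [2, 3] and in stochastic control, where *prescriptions* play the role of commitments [11]. In those models, the rounds supply a common order of events, which our networks lack.

Gimbert [7] enforces a grid coloring by comparing answers given independently. Bollig et al. [4] recently encoded counters in paths of indistinguishable executions of two synchronous processes that lose messages. Our lower bound is related to both in spirit, but its uncertainty comes solely from the bounded delay of messages that always arrive.

**Contributions.** Our main contribution is a complete classification of the architectures with a decidable control problem. Undecidability for information forks is essentially classical. The new parts are undecidability for order forks, which refutes the conjecture, and decidability in all remaining cases. The following table holds for every $k\ge1$.

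| architecture | control problem |
|---|---|
| information fork or order fork | undecidable |
| no fork | decidable, with finite-state controllers |
| all controllers hear and order the same events | in EXPTIME; EXPTIME-complete if they hear some events and miss others |

## 2 Plants and networks

We extend the model of [20] from two controllers to arbitrary networks. An *architecture* $\mathcal A=(C,E,D,\mathcal T)$ consists of

- a finite set $C$ of *stations*;
- a set $E$ of directed *links* between distinct stations;
- a nonempty set $D\subseteq C$ of *controllers*, the other stations being mere sensors;
- a set $\mathcal T\subseteq 2^C$ of *types*, the groups of stations that may observe an event.

A *plant* over $\mathcal A$ is a deterministic finite automaton with a partial transition function over an alphabet $\Sigma$ of *events*. Every event $e$ has a type $\mathit{obs}(e)\in\mathcal T$, and every controller $p$ has a set $\Sigma^c_p\subseteq\Sigma$ of events that it *controls*. We write $w|_A$ for the projection of a word $w$ onto $A\subseteq\Sigma$.

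Fix a delay bound $k\ge1$. When an event $e$ occurs, each station $s\in\mathit{obs}(e)$ sends the message $(s,e)$ on all its outgoing links. Messages are not relayed. A *schedule* is a finite or infinite sequence of events and deliveries such that

- each delivery removes the oldest message from some link, and
- a message sent at the $t$-th event is delivered before the $(t+k+1)$-th event.

The *word* of a schedule is its sequence of events. An infinite schedule has an infinite word. A finite schedule is *complete* if it leaves no message in transit. A message is delivered *promptly* if it is delivered right after its event, with messages about the same event taken in a fixed order.

The *view* of a controller $p$ consists of the events that $p$ observes and the messages delivered to $p$, in their order in the schedule.

## 3 Control problems and forks

A *decision* of $p$ is a set of events that contains $\Sigma\setminus\Sigma_p^c$. Let $\Gamma_p$ be the set of these decisions. A *strategy* $f_p$ maps views to decisions. It is *finite-state* if a finite automaton with output computes it.

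Given a strategy for each controller, a *run* is a schedule whose word the plant can execute and in which each event belongs to the current decision of every controller. A run is *maximal* if it is infinite or cannot be extended. In particular, a finite maximal run is complete. Waiting for a message in transit is therefore not a deadlock.

A *specification* is a set of forbidden words, given by a nondeterministic finite automaton for finite words and a nondeterministic Büchi automaton for infinite words. Two examples are *deadlock freedom*, which forbids all finite words, and the *responsiveness* property $a\leadsto b$ of [20], which requires every $a$ to be followed eventually by a $b$. The strategies form a *solution* if no maximal run has a forbidden word. The problem $\mathrm{Control}(\mathcal A,k)$ asks whether a given plant over $\mathcal A$ and a given specification admit a solution.

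The *sources* of a controller $p$ are $N_p=\{p\}\cup\{s\mid(s,p)\in E\}$. We say that $p$ *hears* a type $O$ if $O\cap N_p\ne\emptyset$. It *orders* two types $O,O'$ if $O\cap O'\cap N_p\neq\emptyset$. We apply both terms to events via their types. Two distinct controllers $p,q$ form

- an **information fork** if each of them hears a type that the other does not hear;
- an **order fork** if both hear two types $O,O'$ that $p$ does not order.

**Theorem 1.** *For every architecture $\mathcal A$ and every $k\ge1$, $\mathrm{Control}(\mathcal A,k)$ is decidable if and only if $\mathcal A$ has neither an information fork nor an order fork.*

The two directions are Theorems 7 and 9. If all stations are linked, every station is a source of every controller, and the criterion simplifies.

**Corollary 2.** *In a fully linked architecture with at least two controllers, the problem is decidable if and only if any two nonempty types intersect. In particular, it is undecidable for Tripakis's architecture of two linked controllers with the types $\{1\}$ and $\{2\}$.*

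## 4 Reduction to last known prefixes

A view records when each message arrived, and the other controllers do not learn this. Over time, a controller thus accumulates an unbounded amount of private information. We first show that a controller that can recover the order of events has no use for it. We then solve the remaining problem with commitments.

### 4.1 From views to last known prefixes

Let $p$ be a controller, and let $A\subseteq\Sigma$ be such that $p$ orders any two events of $A$, equal or not. The *decoder* of $p$ for $A$ reads the view and keeps a FIFO buffer for each source.

When $p$ observes an event of $A$, the decoder appends it to the buffer for $p$. When $p$ receives $(s,e)$ with $e\in A$, it appends $e$ to the buffer for $s$. Then, as long as some event $e$ is at the front of the buffers of all sources in $\mathit{obs}(e)\cap N_p$, it removes $e$ from these buffers and outputs it.

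The total output $\kappa(v)$ on a view $v$ is the *last known prefix*.

**Lemma 3.** *Consider a finite schedule with word $w$ in which $p$ has the view $v$. Then $\kappa(v)$ is the longest prefix of $w|_A$ all of whose messages to $p$ have been delivered. Moreover, $w|_A=\kappa(v)\,x$ with $|x|\le k+1$, and every buffer is a subsequence of $x$.*

*Proof.* Suppose inductively that the output so far is $u$, with $w|_A=ux$. The buffer for $s$ is then a prefix of the subsequence of $x$ that $s$ observes. If $x$ is empty, nothing can be output.

Otherwise, let $x$ begin with $e$, and suppose that $e'$ can be output. Some source observes both $e$ and $e'$. Its buffer begins with $e'$ and can only begin with $e$, so $e'=e$. Furthermore, $e$ can be output exactly when all messages to $p$ about this occurrence have arrived. This proves the first claim. The bound holds because only the last $k+1$ events can have messages in transit. ∎

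We can therefore regard the decoder as a finite transducer. On inputs that overflow a buffer, which are not views of any schedule, it stops producing output.

### 4.2 From arbitrary strategies to prefix strategies

Now let $A$ be the set of all events that $p$ hears, and assume that $p$ orders any two of them. A function $h:A^*\to\Gamma_p$ defines the *prefix strategy*

$$
f[h](v)=\begin{cases}h(\kappa(v))&\text{if all buffers are empty after } v,\\ \Sigma\setminus\Sigma^c_p&\text{otherwise.}\end{cases}
$$

This strategy disables all it can while it knows that a message is missing.

Given an arbitrary strategy $f$ of $p$, we construct a prefix strategy that is at least as good. The difficulty is that $f$ may allow an event only because some message is late. We therefore cannot simply pretend that all deliveries are prompt. Instead, we pretend that they are as early as $f$ permits.

Call an event of $A$ *own* if $p$ observes it, and *foreign* otherwise. Let $\hat e$ be the sequence of all messages to $p$ about $e$, in the fixed order, and extend this notation to words. We define a canonical view $\varphi(u)$ for each $u\in A^*$ by induction on $|u|$.

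- Set $\varphi(\varepsilon)=\varepsilon$.
- If $e$ is foreign, set $\varphi(ue)=\varphi(u)\,\hat e$.
- If $e$ is own, let $\eta(u,e)$ be the longest prefix $y$ of $u$ that contains all own events of $u$ and satisfies $e\in f(\varphi(y))$. If there is no such prefix, let $\eta(u,e)=u$. Write $u=yz$ with $y=\eta(u,e)$, and set $\varphi(ue)=\varphi(y)\,e\,\hat z\,\hat e$.

Finally, set $h(u)=f(\varphi(u))$.

**Theorem 4.** *Fix the strategies of the other controllers. The word of every maximal run under $f[h]$ is also the word of a maximal run under $f$. In particular, replacing $f$ by $f[h]$ preserves solutions.*

*Proof.* Let $\sigma$ be a maximal run under $f[h]$ with word $e_1e_2\ldots$, and let $u_t=(e_1\cdots e_{t-1})|_A$. We consider three prefixes of $u_t$:

- $\kappa_t$, the last known prefix in $\sigma$ just before $e_t$;
- $o_t$, the shortest prefix that contains all own events of $u_t$;
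- $y_t$, which is $\eta(u_t,e_t)$ if $e_t$ is own, and the longer of $\kappa_t$ and $o_t$ otherwise.

We claim that

$$
y_t\text{ extends both }\kappa_t\text{ and }o_t,\qquad\text{and}\qquad e_t\in f(\varphi(y_t)).\tag{1}
$$

If $p$ does not control $e_t$, then $e_t$ belongs to every decision. In that case, $y_t=u_t$ if $e_t$ is own, and (1) is immediate.

If $p$ controls $e_t$, the buffers were empty just before $e_t$. Hence $\kappa_t$ extends $o_t$, and $e_t\in h(\kappa_t)=f(\varphi(\kappa_t))$. If $e_t$ is not own, then $y_t=\kappa_t$. If it is own, then $\kappa_t$ is one of the prefixes considered in the definition of $\eta(u_t,e_t)$. In both cases, (1) follows.

Next, $y_{t+1}$ extends $y_t$. If $e_t$ is own, then (1) gives $y_{t+1}=o_{t+1}=u_te_t$. Otherwise, $y_t$ equals $\kappa_t$ or $o_t$, and both of these only grow with $t$.

We now reschedule $\sigma$ into a schedule $\sigma'$ with the same events and the same deliveries to all other stations. Just before $e_t$, we deliver all outstanding messages to $p$ about the events of $y_t$, event by event. If $\sigma$ is finite, we deliver the remaining messages at the end in the same way.

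This respects the FIFO order. It also respects the deadlines: by Lemma 3, the events of $A$ among $e_1,\dots,e_{t-k-1}$ lie in $\kappa_t$, and hence in $y_t$.

By induction on $t$, the view of $p$ in $\sigma'$ just before $e_t$ is $\varphi(y_t)$. If $e_t$ is not own, all events of $y_{t+1}$ beyond $y_t$ are foreign, and their messages extend the view to $\varphi(y_{t+1})$. If $e_t$ is own and $u_t=y_tz$, the view becomes $\varphi(y_t)\,e_t\,\hat z\,\hat e_t=\varphi(y_{t+1})$. By (1), $\sigma'$ is therefore a run under $f$.

If $\sigma$ is infinite, so is $\sigma'$. Otherwise, let $u$ be the projection of its word onto $A$. Both runs are complete, and the same induction step shows that the final view of $p$ in $\sigma'$ is $\varphi(u)$. The final decision of $p$ is thus $f(\varphi(u))=h(u)$ in both runs. The other controllers have the same views in both runs, so $\sigma'$ is maximal as well. ∎

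### 4.3 From prefix strategies to tree automata

Let $\mathcal A$ have no fork. Since there is no information fork, we can number the controllers $1,\dots,m$ such that the sets of types they hear increase. Let $A_1\subseteq\dots\subseteq A_m$ be the corresponding sets of events, and set $A_0=\emptyset$ and $A=A_{m-1}$.

Since there is no order fork, each controller $i<m$ orders any two events of $A_i$, and controller $m$ orders any two events of $A$. By Theorem 4, we may assume that each controller $i<m$ plays a prefix strategy $f[h_i]$. We collect these strategies in one labeling of the tree $A^*$:

$$
\ell(u)=\bigl(h_1(u|_{A_1}),\dots,h_{m-1}(u|_{A_{m-1}})\bigr).
$$

Controller $m$ keeps an arbitrary strategy $f_m$. Let $\Omega$ be the alphabet of its views and $\kappa$ its decoder for $A$.

The other controllers may already be reacting to events beyond $\kappa(v)$. We therefore let them commit to these reactions in advance. The *commitment* at $u\in A^*$ is the finite table

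$$
c_u:\ x\mapsto\ell(ux)\qquad(x\in A^*,\ |x|\le k+1).
$$

We label each $v\in\Omega^*$ with $\lambda(v)=(c_{\kappa(v)},f_m(v))$. The *trace* of a branch $o_1o_2\ldots\in\Omega^\omega$ is the sequence $(\lambda(\varepsilon),o_1)(\lambda(o_1),o_2)\ldots$

**Lemma 5.** *One can construct a Büchi automaton $\mathcal B$, independent of the strategies, such that the strategies form a solution if and only if $\mathcal B$ accepts the trace of no branch.*

*Proof sketch (detailed in Appendix A.1).* The automaton guesses a violating run. It stores the events beyond $\kappa(v)$ and looks up their effect on the other controllers in the commitment. ∎

A set of tree labelings is *regular* if a parity tree automaton accepts it. It remains to eliminate the controllers one by one. For this, we use an asynchronous form of the narrowing construction of Kupferman and Vardi [10].

**Lemma 6.** *Let $\tau:X^*\to Y^*$ be computed by a deterministic finite transducer that starts with empty output and appends a possibly empty word for each input letter. Let $R$ be a regular set of labelings $X^*\to\Lambda\times\Gamma$. Then the set*

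$$
\{\ell:Y^*\to\Lambda\mid(\ell\circ\tau,g)\in R\text{ for some }g:X^*\to\Gamma\}
$$

*is effectively regular. If $\ell$ is a finite-state member, a finite-state witness $g$ can be computed.*

*Proof in Appendix A.2.*

**Theorem 7.** *If $\mathcal A$ has no fork, then $\mathrm{Control}(\mathcal A,k)$ is decidable. Whenever there is a solution, a finite-state solution can be computed.*

*Proof.* The labelings of $\Omega^*$ in which $\mathcal B$ accepts no trace form a regular set. Apply Lemma 6 with $\tau=\kappa$ to eliminate $f_m$. This gives a regular set of labelings of $A^*$ by commitments.

The labeling $u\mapsto c_u$ is definable from $\ell$ in monadic second-order logic (MSO). Taking the preimage, we obtain the regular set $R_{m-1}$ of those labelings $\ell$ for which a suitable $f_m$ exists.

For $i=m-1,\dots,1$, apply Lemma 6 to $R_i$ and the projection $A_i^*\to A_{i-1}^*$. This eliminates $h_i$ and gives a regular set $R_{i-1}$ of labelings $A_{i-1}^*\to\Gamma_1\times\dots\times\Gamma_{i-1}$.

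The tree $A_0^*$ consists of its root and has a single labeling. By construction and Lemma 5, a solution exists if and only if this labeling belongs to $R_0$, which is decidable. If it does, the second part of Lemma 6 successively yields finite-state $h_1,\dots,h_{m-1}$ and $f_m$. Since decoders are finite, the strategies $f[h_i]$ are finite-state too. ∎

## 5 Control with bounded delay is undecidable

A *tile set* is a finite set $T$ with relations $H,V\subseteq T\times T$. A *tiling* is a map $\theta:\mathbb Z^2\to T$ under which horizontal neighbors are related by $H$ and vertical neighbors by $V$. It is *periodic* if it has some period $d\geq1$ in both coordinates. By König's lemma, a tiling exists if arbitrarily large squares can be tiled.

Gurevich and Koryakov [8] proved that no algorithm accepts all tile sets with a periodic tiling and rejects all tile sets without a tiling. In our reduction, the plant picks a point of the plane, and two controllers must agree on its tile although they know the point only approximately.

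### 5.1 From forks to grids

Let $p,q$ form a fork. For an order fork, let $O,O'$ be the two types from the definition. Since $p$ does not belong to both, we can name them such that $p\notin O'$. For an information fork, let $O$ be heard by $p$ but not by $q$, and let $O'$ be heard by $q$ but not by $p$. In both cases,

$$
p\notin O'\qquad\text{and}\qquad O\cap O'\cap N_p=\emptyset.\tag{2}
$$

**Lemma 8.** *There is a regular set $Z$ of words over events of the types $O$ and $O'$, with a map $\mathit{pos}:Z\to\mathbb N^2$ whose values modulo 4 are computable by a finite automaton, such that the following hold.*

1. *Each of $p$ and $q$ can compute an* estimate *in $\mathbb Z^2$ from its view. In any schedule whose word is $z\in Z$ followed by at least one fresh event, the estimate differs from $\mathit{pos}(z)$ by at most 1 in each coordinate. For every $d$, the estimate modulo $d$ is computable by a finite automaton.*
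2. *For every $M$, there is an $M\times M$ array of unit squares with the following property. For each square $S$ of the array and each corner $P$ of $S$, some $z\in Z$ with $\mathit{pos}(z)=P$ has a complete schedule in which the view of $p$ depends only on $S$ and the view of $q$ depends only on $P$.*

*Proof.* In both cases, the array consists of the squares with lower left corner $(x,y)$, where $1\le x\le M$ and $M+2\le y\le2M+1$. To compute its estimate, a controller fixes one source for each type that it hears. It *notices* an event when it sees it through that source.

*Order fork.* Take an event $a$ of type $O$ and an event $b$ of type $O'$. Let $Z$ consist of the words

$$
z=a^{ki}\;b\;a^{k(j-i)}\;b\;a^{k(n-j)}\qquad(1\le i<j<n),
$$

with $\mathit{pos}(z)=(i,j)$.

A controller counts the events $a$ that it has noticed when it notices the first $b$. At that moment, at most $k$ of the earlier $a$'s are unnoticed, and at most $k$ later ones have occurred. The count thus lies between $ki-k$ and $ki+k$. Dividing by $k$ and rounding down gives the first coordinate of the estimate. The second $b$ gives the second coordinate in the same way. As $z$ ends with at least $k$ events $a$, both $b$'s are noticed before any event follows $z$. This proves property 1.

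For property 2, let $n=2M+3$, and let $(i,j)$ be a corner of the square at $(x,y)$. Deliver all messages promptly, with two exceptions:

- if $i=x$, hold back the messages to $p$ about the first $b$ until the next $k$ events $a$ and their messages have passed;
- if $j=y$, do the same for the second $b$.

The deadlines are met. The FIFO order is respected because, by (2), no link to $p$ carries both $a$ and $b$.

Since $p$ does not observe $b$ itself, it sees the first $b$ after exactly $k(x+1)$ events $a$, and the second after exactly $k(y+1)$. Its view therefore depends only on the square. All deliveries to $q$ are prompt, so the view of $q$ depends only on $(i,j)$.

*Information fork.* Take events $a_0,a_1$ of type $O$ and $b_0,b_1$ of type $O'$. Let $Z$ consist of the words $a_{X_1}b_{Y_1}\cdots a_{X_n}b_{Y_n}$ in which the bit string $X$ has ones exactly at $x$ and $y$, the bit string $Y$ has ones exactly at $i$ and $j$, and

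$$
1\le x\le i\le x+1<y\le j\le y+1\le n-k.
$$

This set is regular. Let $\mathit{pos}(z)=(i,j)$.

Controller $p$ reads off $(x,y)$ and controller $q$ reads off $(i,j)$. At least $k$ events follow the last one-bit, so both do so in time, which gives property 1. For property 2, take $n=2M+2+k$ and deliver everything promptly. The view of $p$ then depends only on $X$, and the view of $q$ only on $Y$. ∎

### 5.2 From tile sets to plants

A *patch* is a pair $(r,\beta)$, where $r\in(\mathbb Z/4\mathbb Z)^2$ and $\beta:\{-1,0,1\}^2\to T$ respects $H$ and $V$. It *covers* a point $P$ if $P\equiv r+\delta\pmod4$ for some $\delta\in\{-1,0,1\}^2$. This $\delta$ is unique, and we say that the patch *assigns* the tile $\beta(\delta)$ to $P$.

Two numbers in $\{-1,0,1\}$ whose difference is 1 modulo 4 have difference exactly 1. Hence, if a patch covers all corners of a unit square, the tiles that it assigns to them respect $H$ and $V$. We may assume that some patch exists, since otherwise there is no tiling.

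We add the following fresh events:

- $a'$, $\mathit{ok}$ and, for each patch $\pi$, an event $[\pi]_p$, all of type $O$;
- $b'$ and, for each patch $\rho$, an event $[\rho]_q$, all of type $O'$.

Controller $p$ controls the events $[\pi]_p$, and controller $q$ controls the events $[\rho]_q$. Nothing else is controlled. The plant executes exactly the prefixes of the following words, for all $z\in Z$ and all patches $\pi,\rho$:

$$
\begin{array}{lll}
z\;b'a'\;[\pi]_p\;\mathit{ok}^\omega, & & \text{(W1)}\\[2pt]
z\;a'b'\;[\rho]_q\,[\pi]_p\;\mathit{ok}^\omega & \text{if }\rho,\pi\text{ cover }\mathit{pos}(z)\text{ and assign it the same tile,} & \text{(W2)}\\[2pt]
z\;a'b'\;[\rho]_q\,[\pi]_p & \text{otherwise.} & \text{(W3)}
\end{array}
$$

By Lemma 8, a finite automaton does this. The word of a finite maximal run contains $a'$ and no $\mathit{ok}$, and every infinite word of the plant that contains $a'$ ends in $\mathit{ok}^\omega$. So deadlock freedom and $a'\leadsto\mathit{ok}$ are equivalent here, and we take either as the specification.

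The words (W1) prevent $p$ from waiting for the answer of $q$. As in the NP-hardness proof of [5], the threat of a deadlock forces a commitment that is then checked in a different situation.

**Theorem 9.** *If $\mathcal A$ has a fork, then $\mathrm{Control}(\mathcal A,k)$ is undecidable for every $k\ge1$. This holds already for deadlock freedom or for a single responsiveness property. It also holds if only finite-state solutions are admitted.*

*Proof.* We show that a periodic tiling yields a finite-state solution and that any solution yields a tiling. The theorem then follows from [8].

Let $\theta$ be a periodic tiling. Each of $p$ and $q$ enables exactly one patch: the $3\times3$ block of $\theta$ around its current estimate, with $r$ equal to the estimate modulo 4. These strategies are finite-state.

Until a patch is due, the plant always offers an uncontrolled event. When a patch is due, the responsible controller enables one. By Lemma 8(1), this patch covers $\mathit{pos}(z)$ and assigns it the tile $\theta(\mathit{pos}(z))$. So (W3) never occurs, and all maximal runs are infinite.

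Conversely, consider any solution, and fix $M$. The schedules of Lemma 8(2) are runs, since their events are uncontrolled. Take such a run for a square $S$ and a corner $P$, and extend it in two ways:

- (i) by $a'b'$, with prompt deliveries;
- (ii) by $b'a'$, with prompt deliveries except that the messages to $p$ about $b'$ arrive after $a'$ and its messages.

Extension (ii) is a run by (2) and because $k\ge1$. Both runs are complete. In both, $p$ has the same view $v_S$, which depends only on $S$. In (i), the view $v_P$ of $q$ depends only on $P$.

After (ii), the plant offers only patches of $p$. As the run must not be maximal, $p$ enables some $[\pi_S]_p$ at $v_S$. Likewise, by (i), $q$ enables some $[\rho_P]_q$ at $v_P$. Fix one such patch for each $S$ and for each $P$.

Now extend (i) by $[\rho_P]_q$ and then at once by $[\pi_S]_p$. No delivery is required in between because $k\ge1$. Since $p\notin O'$, the view of $p$ is still $v_S$, so this is a run. Its word cannot be of the form (W3), which leads to a deadlock.

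Hence $\rho_P$ covers $P$. Let $\theta(P)$ be the tile that it assigns to $P$. We have also shown that $\pi_S$ covers every corner $P$ of $S$ and assigns it $\theta(P)$. Thus $\theta$ respects $H$ and $V$ on every square of the array. As $M$ was arbitrary, the plane can be tiled. ∎

For Tripakis's architecture, we have $p=1$, $q=2$, $O=\{1\}$ and $O'=\{2\}$. Every event is then observed by exactly one controller, and each controller controls only events that it observes.

The proof for this architecture also works if both directions share a single FIFO queue. In the runs used for the converse direction, let the messages to $q$ wait behind a delayed message to $p$, and deliver them right after it. No event observed by $q$ occurs in the meantime, so the views are unchanged.

## 6 Transparent networks

The procedure of Theorem 7 can cost an exponential for each controller. We call an architecture *transparent* if all controllers hear the same types and order any two of them. The decidable architectures of Corollary 2 are transparent, including the conveyor with the camera.

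In a transparent architecture, Theorem 4 applies to every controller. The controllers then behave like a single player whose decisions take effect with a delay. As in [5], the problem becomes a game with complete observation over a finite graph.

**Theorem 10.** *For a fixed transparent architecture $\mathcal A$ and a fixed $k\ge1$, $\mathrm{Control}(\mathcal A,k)$ is in EXPTIME. It is EXPTIME-complete if the controllers hear at least one type and fail to hear at least one type.*

*Proof sketch (detailed in Appendix A.3).* Player 0 commits to a joint decision for the current sequence of heard events, and Player 1 chooses the next such event. The vertices store the last $k+2$ commitments and the state of a determinized automaton for violating runs. Hardness follows from safety games with imperfect information. ∎

## 7 Conclusions

We have settled the decidability of decentralized control with bounded delay for all architectures and all positive delay bounds. Contrary to Tripakis's conjecture, a delay of one event can cause undecidability, even if every event is reported to every controller. The reason is that a short delay can permanently hide the order of two events. In the absence of forks, rescheduling and commitments reduce the problem to tree automata, and finite-state controllers suffice.

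We have not determined the exact complexity for fork-free architectures that are not transparent. Another question for future work is how the classification changes if stations may relay messages or choose what to send.

## A Detailed proofs

We use the following standard facts.

- A set of labelings of a full, finitely branching tree is regular if and only if it is MSO-definable, and the translations are effective. Emptiness is decidable, and a finite-state member of a nonempty regular set can be computed. These are Rabin's theorems; see [19].
- An alternating parity tree automaton whose copies may also stay at the current node accepts an effectively regular set [21].
- A Büchi automaton with $n$ states has an equivalent deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities [12].

### A.1 Lemma 5: Recognizing violating runs

The automaton $\mathcal B$ guesses a run step by step. Let $w$ be the word guessed so far and $v$ the view of controller $m$. The automaton stores

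- the state of the plant and a state of each specification automaton, which we assume to be total;
- the messages in transit, with their ages;
- the buffers of all decoders;
- the word $x$ with $w|_A=\kappa(v)\,x$;
- for each $i<m$, the number of letters of $w|_{A_i}$ beyond the last known prefix of $i$, and the values of $h_i$ on the last $k+1$ proper prefixes of $w|_{A_i}$.

By Lemma 3, there are finitely many such states.

The current label $\lambda(v)$ provides $f_m(v)$ and $\ell(w|_A)=c_{\kappa(v)}(x)$. The latter contains $h_i(w|_{A_i})$ for each $i<m$, and $\mathcal B$ stores this value whenever an event of $A_i$ occurs. The state and the label therefore determine the current decision of every controller. In particular, they determine which steps extend the run, and whether any step does.

Call a step *silent* if it does not change $v$. Silent steps do not change the label. On the input letter $(\lambda(v),o)$, the automaton performs finitely many silent steps, followed by one step that appends $o$ to $v$. This transition is accepting if the Büchi automaton of the specification enters an accepting state along the way. Acceptance on transitions can be moved to the states by doubling them.

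In addition, $\mathcal B$ may move to an accepting sink if silent steps alone can complete the run to a maximal run with a forbidden word. For a fixed label, the silent steps form a finite graph. The condition asks either for a path to a state in which the run cannot be extended and the finite automaton accepts, or for a reachable accepting cycle. It is therefore computable.

An accepting computation of $\mathcal B$ on a trace describes a maximal run with a forbidden word. Conversely, consider such a run. If the view of $m$ is infinite, $\mathcal B$ accepts the trace of that branch. If the view is finite, $\mathcal B$ reaches the sink on every branch that extends it. ∎

### A.2 Lemma 6: Eliminating a controller

Let $\mathcal N$ be a nondeterministic parity tree automaton for $R$. We construct an alternating automaton on $Y^*$ whose main states $(n,z)$ consist of a state $n$ of $\mathcal N$ and a state $z$ of the transducer. It starts at the root with both initial states. In state $(n,z)$ at a node $u$, it proceeds as follows.

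1. It existentially chooses $\gamma\in\Gamma$ and a transition $(n_o)_{o\in X}$ of $\mathcal N$ from $n$ on the label $(\ell(u),\gamma)$.
2. It universally chooses $o\in X$. Let the transducer, in state $z$, output $y$ on $o$ and move to $z'$.
3. It continues at the node $uy$ in state $(n_o,z')$.

If $y$ is empty, the automaton stays at $u$. A longer $y$ is traversed with auxiliary states of least significant priority. The state $(n,z)$ has the priority of $n$.

After the universal choices $v\in X^*$, the automaton is at the node $\tau(v)$. A strategy for the existential choices is a function of $v$. It is therefore the same as a labeling $g:X^*\to\Gamma$ together with a run of $\mathcal N$ on $(\ell\circ\tau,g)$. The strategy wins if and only if this run is accepting. So the automaton accepts the required set.

If $\ell$ is finite-state, so is $\ell\circ\tau$. The witnesses $g$ then form a nonempty, effectively regular set, which has a computable finite-state member. ∎

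### A.3 Theorem 10: Complexity for transparent networks

*Upper bound.* Let $A$ be the set of events that the controllers hear. If $A$ is empty, all strategies are constant, and we can test all choices in exponential time. Otherwise, by Theorem 4, it suffices to look for a function $h:A^*\to\prod_{p\in D}\Gamma_p$ whose components define prefix strategies.

Such a function is a strategy of Player 0 in a game in which she repeatedly chooses a joint decision and Player 1 answers with a letter of $A$. The *window* of a round consists of her last $k+2$ choices, or all of them if there are fewer.

Construct $\mathcal B$ as in Appendix A.1, with two changes. A step is now silent unless it is an event of $A$, and an input letter consists of the current window and the next event of $A$. By Lemma 3, the window contains the value of $h$ on the last known prefix of every controller, so no decisions need to be stored. The function $h$ defines a solution if and only if $\mathcal B$ accepts no play that is consistent with $h$.

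Apart from the states of the plant and the specification, $\mathcal B$ only needs the last $k+1$ events and a record of which of their messages have been delivered. For fixed $\mathcal A$ and $k$, it thus has polynomially many states. Its alphabet has exponential size.

Determinize and complement $\mathcal B$, and take the product with the windows. This gives a parity game with complete observation that has exponentially many vertices and polynomially many priorities. A parity game with $N$ vertices and $d$ priorities can be solved in time $N^{O(d)}$, which is exponential here.

*Lower bound.* A safety game with imperfect information has finitely many positions, including an initial one and some bad ones. Each position carries an observation and has a nonempty set of successors for each action. The player chooses actions based on the observations, and the opponent chooses successors. Deciding whether the player can avoid the bad positions is EXPTIME-complete [1, 16].

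The plant stores the position and simulates one move by the following events:

1. a heard event that names the action and is controlled by a fixed controller $p$;
2. an unheard event that selects the successor;
3. a heard event that names the new observation;
4. $k$ unheard padding events.

Only the actions are controlled. At a bad position, the plant stops. The specification is deadlock freedom.

The padding ensures that all messages arrive before the next action. Hence $p$ can follow any winning strategy of the game by enabling just the prescribed action.

Conversely, consider a solution under prompt deliveries. The view of $p$ then depends only on the actions and observations so far. Whenever an action is due, $p$ must enable at least one. Choosing one for each view gives an observation-based strategy. It avoids the bad positions, since reaching one would cause a deadlock. ∎
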